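\documentclass[a4paper,10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T_n}
\newcommand{\PP}{\mathcal P}
\newcommand{\B}{\mathfrak B}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bt}{\mathbf t}
\newcommand{\bn}{\boldsymbol\nu}
\newcommand{\V}{\mathbf V}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{\textbf{\large Inf-sup stability and spurious pressure modes of 3D serendipity Taylor--Hood elements}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine when the 3D serendipity Taylor--Hood pairs are inf-sup stable on sufficiently fine uniform refinements of a general hexahedral mesh.
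The lowest order pair, the 20-node brick with continuous trilinear pressure, is stable if and only if no coarse cell has three no-slip faces with a common vertex.
The higher order pairs are stable if and only if no coarse cell has two no-slip faces with a common edge.
In all the other cases, we restore stability with a number of bubbles that is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

Taylor--Hood elements approximate the Stokes equations with continuous velocities of degree $k\ge2$ and continuous pressures of degree $k-1$.
On quadrilaterals and hexahedra, they come in two versions.
One uses tensor product polynomials; the other uses the smaller serendipity spaces \cite{AA} and goes back to \cite{HT}.
In 3D, the first serendipity pair couples the 20-node brick with an 8-node pressure. It is a common choice in engineering codes, notably for poroelasticity.

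The tensor product version has been studied in depth.
Its 2D stability is proved in \cite{BP,St84,St90,BF}.
In 3D, it is stable for every $k$ on meshes of parallelepipeds in which each element has a vertex off the no-slip boundary; see \cite{Zu}, and \cite{BS} for multi-patch geometries.
Much less is known about the serendipity version.
The eight-node 2D element was treated on rectangles by the macroelement technique in \cite{St84}.
In 3D, we know of no stability proof with no-slip conditions, for any $k$, even on Cartesian grids.

Here we settle the 3D problem for every $k\ge 2$, with no-slip or mixed boundary conditions, on the meshes obtained by splitting each cell of a shape-regular trilinear hexahedral mesh into $n^3$ elements, $n\ge n_0$.
Such asymptotically affine meshes are the natural setting, because serendipity spaces lose accuracy on general distorted meshes \cite{ABF}.
We prove that
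(\emph{i}) the inf-sup constant is $O(1/n)$ if a coarse cell has three no-slip faces with a common vertex or, for $k\ge3$, two no-slip faces with a common edge;
(\emph{ii}) in all other cases, it is bounded below uniformly;
(\emph{iii}) stability is recovered by adding one bubble at each such vertex and, for $k\ge3$, one bubble per element along each such edge.
In particular, on a fine uniform grid of a box with no-slip walls, the 20-node brick has exactly eight spurious pressure modes, and is uniformly stable modulo them.

The main difficulty is that the macroelement condition of \cite{St84} fails on every box-shaped patch, however large.
The elementwise argument of \cite{Zu} does not apply either, since it needs all the tensor product Gauss--Lobatto nodes.
We replace these tools by a Liouville theorem for discrete pressures on unbounded grids.
Its proof rests on a splitting of the 1D finite element spaces that decouples the equations, although serendipity spaces are not tensor products.
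We then pass to a uniform estimate by blow-up and absorption, in the manner of Simon's proof of the Schauder estimates \cite{Si}, and conclude with Verf\"urth's argument \cite{Ve}.

Section~\ref{sec:prelim} contains the setting and the 1D tools.
The unstable modes are constructed in Section~\ref{sec:modes}.
Section~\ref{sec:liouville} is devoted to the Liouville theorems, from which we derive the stability results in Section~\ref{sec:stab}.

\paragraph*{Notation and function spaces.}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with outward normal $\bn$.
Its boundary consists of a no-slip part $\Gamma_D$ of positive measure and a possibly empty remainder $\Gamma_N$.
We write $(\cdot,\cdot)$ for $L^2$ products and use the standard Sobolev norms and seminorms, omitting the domain if it is clear.
Set
\[
\V:=\{\bv\in[H^1(\Omega)]^3\mid \bv=0\text{ on }\Gamma_D\},\qquad b(\bv,q):=-(\dv\bv,q).
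\]
Let $Q:=L^2(\Omega)$, with the zero mean condition added if $\Gamma_D=\partial\Omega$.
The continuous inf-sup condition, see, e.g., \cite{BBF,Zu}, gives $\beta_0>0$ such that
\begin{equation}\label{cont}
\sup_{\bv\in\V}\frac{b(\bv,q)}{|\bv|_1}\ge\beta_0\|q\|_0\qquad\forall q\in Q.
\end{equation}
The constants hidden in $\lesssim$ and $\approx$ depend only on $k$, on the mesh parameter $\gamma$ below and, from Theorem~\ref{thm:stab} on, on $\beta_0$.
Finally, $L_r$ is the Legendre polynomial of degree $r$ on $[-1,1]$, with $L_r(1)=1$.

\section{Meshes, spaces, and preliminaries}\label{sec:prelim}

Let $\M$ be a partition of $\overline\Omega$ into closed hexahedra, which we call \emph{blocks}.
Two distinct blocks are disjoint or meet in a common vertex, edge, or face.
We assume that, for some $\gamma\ge1$,
\begin{itemize}
\item each block $M$, of diameter $H_M$, is the image of $[0,1]^3$ under a trilinear bijection $F_M$ with $|DF_M|\le\gamma H_M$ and $|(DF_M)^{-1}|\le\gamma H_M^{-1}$;
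\item at most $\gamma$ blocks share a vertex, and $H_M\le\gamma H_{M'}$ if $M$ and $M'$ meet;
\item $\Gamma_D$ is a union of faces of blocks.
\end{itemize}
A face of a block is \emph{no-slip} if it lies in $\Gamma_D$, and \emph{free} otherwise. In particular, interior faces are free.
An edge of a block is \emph{critical} if the two faces of the block containing it are no-slip.
A vertex of a block is a \emph{critical corner} if the three faces of the block containing it are no-slip.
We denote the number of critical corners by $N_c$.

Given $n\ge2$, we parametrize $M$ over $[0,n]^3$ by $F:=F_M(\cdot/n)$, up to a symmetry of the cube, and write functions on $M$ in these \emph{block coordinates} $(x,y,z)$.
The images of the unit cubes are the \emph{elements} of the mesh $\T$.
An element $K\subset M$ has size $h_K:=h_M:=H_M/n$.
As $F_M$ is trilinear,
\begin{equation}\label{geom}
|DF|\lesssim h_M,\qquad |(DF)^{-1}|\lesssim h_M^{-1},\qquad |D^2F|\lesssim h_M/n .
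\end{equation}

On an interval with integer nodes, the \emph{1D basis functions} are the hat functions, of degree one, and the integer translates of the bubbles
\[
B_r(x):=\int_0^xL_{r-1}(2t-1)\,dt\quad\text{on }[0,1],\qquad r\ge2,
\]
extended by zero. Set
\[
\omega(1):=0,\qquad \omega(r):=r\quad\text{for }r\ge2 .
\]
A \emph{product function} is a product $\psi_1(x)\psi_2(y)\psi_3(z)$ of 1D basis functions.
If these have degrees $r_1,r_2,r_3$, then its \emph{weight} is $\omega(r_1)+\omega(r_2)+\omega(r_3)$.
On a unit cube, the product functions of weight at most $k$ span the polynomials of superlinear degree at most $k$, i.e., the serendipity space of \cite{AA}.
Thus, the global serendipity space $S_k$ consists of the continuous functions on $\overline\Omega$ that are combinations of such products in each block.
For $k\ge2$, the pair under study is
\[
\V_h:=[S_k]^3\cap\V,\qquad Q_h:=S_{k-1}\cap Q .
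\]
The singular values of the discrete divergence, in increasing order, are
\[
\sigma_m:=\min_{\substack{X\subset Q_h\\ \dim X=m}}\ \max_{q\in X}\ \sup_{\bv\in\V_h}\frac{b(\bv,q)}{|\bv|_1\|q\|_0}.
\]
In particular, $\sigma_1$ is the inf-sup constant.

Let $\Sigma$ be a vertex, edge, face, or block of $\M$.
In the blocks containing $\Sigma$, we can choose \emph{adapted coordinates}: $\Sigma$ is obtained by setting some of them (the transversal ones) to zero, and the others (the tangential ones) agree on $\Sigma$.
The tangential coordinates and the largest transversal coordinate are single valued on the union of these blocks.
By conformity,
\begin{equation}\label{star}
\parbox{0.85\textwidth}{a point with tangential coordinates in $(0,n)$ and transversal coordinates in $[0,n)$ belongs only to blocks that contain $\Sigma$.}
\end{equation}
Let $\PP_R(K)$ be the set of elements that can be reached from $K$ in at most $R$ steps, each step joining two elements with a common vertex.

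\begin{lem}\label{lem:patch}
If $n\ge2R+3$, then $\PP_R(K)$ has at most $\gamma(2R+1)^3$ elements, and their sizes lie between $h_K/\gamma$ and $\gamma h_K$.
\end{lem}
\begin{proof}
After reflections, $K=\prod_m[i_m,i_m+1]$ with $i_m\le(n-1)/2$.
Define $\Sigma$ by declaring the $m$-th coordinate transversal if $i_m\le R$.
During $R$ steps, the transversal coordinates do not exceed $2R+1$, and the $m$-th tangential coordinate stays in $[i_m-R,i_m+R+1]\subset(0,n)$.
By \eqref{star}, we never leave the blocks containing $\Sigma$.
\end{proof}

We now turn to the 1D tools.
Let $I$ be $\R$ or $[0,\infty)$, with integer nodes.
A function is \emph{tempered} if it grows at most polynomially.
Let $W_r$ be the space of continuous, tempered, piecewise polynomials of degree at most $r$ on $I$, and $W_r^0$ the subspace of those vanishing on $\partial I$.
Boundary layer functions like the following ones are familiar from the study of the $L^2$ projection; cf.\ \cite{CT}.

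\begin{lem}\label{lem:kappa}
Let $I=[0,\infty)$ and $r\ge1$. Set
\[
\varrho:=\sqrt{(r+2)/r},\qquad \lambda_r:=(-1)^r\,\frac{\varrho-1}{\varrho+1}.
\]
There exists $\kappa_r\in W_r$, of exact degree $r$ and orthogonal to $W_r^0$, such that
\[
\kappa_r(0)=1,\qquad \kappa_r(x+1)=\lambda_r\kappa_r(x),\qquad \int_0^1\kappa_r\ne0 .
\]
The numbers $\lambda_r$ are distinct and satisfy $0<|\lambda_r|<1$.
\end{lem}
\begin{proof}
Let $p:=L_{r+1}'-\varrho L_r'$. From $L_j'(\pm1)=(\pm1)^{j-1}j(j+1)/2$, we get
\[
p(1)=\tfrac12r(r+1)\varrho(\varrho-1),\qquad p(-1)=\tfrac12(-1)^rr(r+1)\varrho(\varrho+1).
\]
Hence $p(1)=\lambda_rp(-1)$. The function equal to $\lambda_r^j\,p(2(x-j)-1)/p(-1)$ on $[j,j+1]$ is therefore continuous; we call it $\kappa_r$.
An integration by parts shows that $p$ is orthogonal to the polynomials of degree at most $r$ vanishing at $\pm1$, and that
\[
\int_{-1}^1p\,\frac{1+t}2\,dt=1-\varrho,\qquad \int_{-1}^1p\,\frac{1-t}2\,dt=(-1)^r(1+\varrho).
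\]
Since $1-\varrho+\lambda_r(-1)^r(1+\varrho)=0$, the function $\kappa_r$ is also orthogonal to the interior hat functions.
The sum of the two integrals is $2$ or $-2\varrho$, and so is not zero.
Finally, $|\lambda_r|$ decreases strictly with $r$.
\end{proof}

If $I=\R$, we set $\kappa_r:=0$.
We abbreviate $\kappa:=\kappa_1$ and $\lambda:=\lambda_1=\sqrt3-2$.
On the half-line, if $\theta_j$ is the hat function at the node $j$, then
\begin{equation}\label{nonzero}
(\theta_0,\kappa)\ne0,\qquad(\theta_1,\kappa')\ne0,\qquad(B_2,\kappa)\ne0,\qquad(B_2,\kappa')\ne0 .
\end{equation}
Indeed, these numbers are nonzero multiples of $2+\lambda$, $\lambda^2-1$, $1+\lambda$, and $\lambda-1$.

\begin{lem}\label{lem:proj}
There are integral operators $\Pi_r$ and $\Lambda_r$, $r\ge1$, whose kernels decay exponentially away from the diagonal, with the following properties.
\begin{enumerate}
\item[(i)] They are projections, and the product of any two of them with different names is zero. The range of $\Pi_r$ lies in $W_r^0$, that of $\Lambda_r$ is spanned by $\kappa_r$, and $\Pi_11=1-\kappa$.
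\item[(ii)] Every $\varphi\in W_m$ satisfies $\varphi=\sum_{r\le m}(\Pi_r+\Lambda_r)\varphi$.
\item[(iii)] As a function of the integration variable, the kernel of $\Pi_r$ belongs to $W_r^0$, and that of $\Lambda_r$ to $W^0_{r+1}$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(iv)] if $r\ge2$ and $\varphi\in W_{r-1}$ is orthogonal to the basis functions in $W_r^0$, then $\varphi=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $P_r$ be the $L^2$ projection onto $W_r^0\cap L^2(I)$, and $P_0:=0$.
The Gram matrix of the basis functions is banded, bounded, and uniformly positive definite on $\ell^2$.
The entries of the inverse of such a matrix decay exponentially away from the diagonal \cite{DMS}.
So does the kernel of $P_r$, which thus extends to a projection of the tempered functions onto $W_r^0$.
For $\varphi\in W_r$, we have
\begin{equation}\label{Pr}
P_r\varphi=\varphi-\varphi(0)\kappa_r .
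\end{equation}
This implies (iv), because on the half-line $\kappa_r$ has exact degree $r$.

The operators $\Delta_r:=P_r-P_{r-1}$ are mutually orthogonal projections.
If $I=\R$, we take $\Pi_r:=\Delta_r$ and $\Lambda_r:=0$.
Let $I=[0,\infty)$, and set $\delta_r:=\kappa_{r-1}-\kappa_r\in W_r^0$ for $r\ge2$.
By \eqref{Pr} and Lemma~\ref{lem:kappa}, $\Delta_r\kappa_s$ equals $\delta_r$ if $s<r$, and zero otherwise.
Hence the functionals $\mu_r(\varphi):=(\varphi,\delta_r)/\|\delta_r\|_0^2$, together with $\mu_1:=0$, satisfy $\mu_r(\kappa_s)=1$ if $s<r$, and $\mu_r(\kappa_s)=0$ otherwise. Define
\[
\Pi_1:=P_1,\qquad \Pi_r\varphi:=\Delta_r\varphi-\mu_r(\varphi)\delta_r\quad(r\ge2),\qquad
\Lambda_r\varphi:=(\mu_{r+1}-\mu_r)(\varphi)\,\kappa_r .
\]
The $\Pi_r$ are symmetric, mutually orthogonal projections that annihilate all the $\kappa_s$, and so all the $\delta_s$.
Further, $\Lambda_r\kappa_r=\kappa_r$ and $\Lambda_r\kappa_s=0$ for $s\ne r$. This gives (i) and (iii).
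If $\varphi\in W_m$, then \eqref{Pr} shows that $\varphi-\sum_{r\le m}\Pi_r\varphi$ is a combination of $\kappa_1,\dots,\kappa_m$.
Applying $\Lambda_r$ identifies its coefficients and proves (ii).
\end{proof}

\section{Spurious pressure modes at corners and edges}\label{sec:modes}

We begin with exact modes on a box.
They are elementary and may well have been met in computations; see \cite{SGLG} for an early study of spurious pressures.

\begin{lem}\label{lem:exact}
Consider any tensor product grid of a box, with no-slip conditions on the whole boundary.
For every $k\ge2$, there is a nonconstant discrete pressure $q$ such that $b(\bv,q)=0$ for all discrete velocities $\bv$.
If $k=2$ and there are at least two elements in each direction, then there are eight such pressures that are independent modulo constants.
\end{lem}
\begin{proof}
In the $i$-th direction, let $Z_i$ be the two dimensional space of continuous piecewise linear functions orthogonal to the interior hat functions.
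It contains no nonzero constant if there is an interior node.
Let $\psi=\psi_1\psi_2\psi_3$ be a product function of weight at most $k$ that vanishes on the boundary.
Each component of $(\psi,\nabla q)$ below is a product of three 1D integrals.

If $k=2$, take $q=\zeta_1(x)\zeta_2(y)\zeta_3(z)$ with $\zeta_i\in Z_i$.
Two of the three integrals have the form $(\psi_i,\zeta_i)$, and at most one $\psi_i$ is a bubble. So $(\psi,\nabla q)=0$.

If $k\ge3$, take $q=\ell(x)\zeta_2(y)\zeta_3(z)$, where $\ell$ is $\pm L_{k-1}$ mapped to each interval, with signs that make it continuous.
One of the integrals is $(\psi_2,\zeta_2)$ or $(\psi_3,\zeta_3)$.
It vanishes unless the corresponding $\psi_i$ is a bubble.
In that case, $\psi_1$ has degree at most $k-2$, so that $(\psi_1,\ell)=0$ and $(\psi_1,\ell')=-(\psi_1',\ell)=0$.
\end{proof}

These modes decay exponentially away from the corners or the edges, and so they survive approximately on general meshes.
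Along an edge they can also be modulated, as is done for the checkerboard mode in \cite{BN}.

\begin{thm}\label{thm:instab}
If $k=2$ and $N_c\ge1$, then $\sigma_{N_c}\lesssim1/n$.
If $k\ge3$ and there is a critical edge, then $\sigma_m\lesssim m/n$ for $1\le m<n$.
\end{thm}
\begin{proof}
As $\sigma_m\le\sqrt3$, we may assume that $n$ is large.
Let $\zeta$ be the piecewise linear function on $[0,n]$ that equals $\kappa$ at the nodes $0,\dots,n-1$ and vanishes at $n$.
A 1D basis function $\psi$ whose support contains the node $j$ satisfies
\begin{equation}\label{zeta}
|(\psi,\zeta)|+|(\psi,\zeta')|\lesssim|\lambda|^{j/2},\qquad
|(\psi,\zeta)|\lesssim n^{-1}|\lambda|^{j/2}\ \text{ if $\psi$ is a hat with }\psi(0)=0 .
\end{equation}
In fact, the last product vanishes except for the hats at $n-1$ and $n$.

Let $k\ge3$, and let the faces $y=0$ and $z=0$ of a block $M$ be no-slip.
Write $h:=h_M$, and take $\ell$ as in the previous proof.
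Given a continuous piecewise linear $\varphi$ with $\varphi(0)=\varphi(n)=0$, set
\[
g(x):=\varphi(i)\ell(x)+\big(\varphi(i+1)-\varphi(i)\big)\ell(i+1)(x-i)\quad\text{on }[i,i+1],\qquad q:=g(x)\zeta(y)\zeta(z).
\]
The function $q$ is continuous and vanishes on the other four faces of $M$.
As $\Omega$ is Lipschitz, other blocks meet $M$ only in those faces. Thus, the extension of $q$ by zero belongs to $S_{k-1}$.
From $|q(i,0,0)|=|\varphi(i)|$, we get $\|q\|_{0,\Omega}\gtrsim h^{3/2}\|\varphi\|_0$.

In $M$, write $\bv\in\V_h$ as $\sum_\psi\bv_\psi\psi$. The sum runs over the product functions of weight at most $k$ with $\psi_2(0)=\psi_3(0)=0$.
Since $q\bv=0$ on $\partial M$,
\[
b(\bv,q)=\sum_\psi\int_{[0,n]^3}\psi\,(G\bv_\psi)\cdot\nabla q,\qquad G:=|\det DF|\,(DF)^{-1},
\]
with the gradient taken in block coordinates. By \eqref{geom}, $|G|\lesssim h^2$ and $|\nabla G|\lesssim h^2/n$.
Let $(i,j,l)$ be a node in the support of $\psi$. We claim that
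\begin{equation}\label{oneterm}
\Big|\int\psi\,(G\bv_\psi)\cdot\nabla q\Big|\lesssim h^2|\bv_\psi|\,|\lambda|^{(j+l)/2}
\big(\|\varphi'\|_{0,\supp\psi_1}+n^{-1}\|\varphi\|_{0,\supp\psi_1}\big).
\end{equation}
Freezing $G$ at $(i,j,l)$ causes an error of this size.
We are then left with products of three 1D integrals, one of which is $(\psi_2,\zeta)$ or $(\psi_3,\zeta)$.
If that basis function is a hat, we use the second bound in \eqref{zeta}.
Otherwise, $\psi_1$ has degree at most $k-2$. Then $\psi_1$ and $\psi_1'$ are orthogonal to $\ell$ on each interval, whence
\[
|(\psi_1,g)|+|(\psi_1,g')|=|(\psi_1,g)|+|(\psi_1',g)|\lesssim\|\varphi'\|_{0,\supp\psi_1}.
\]
This proves \eqref{oneterm}. Next, $|\bv(x,y,z)|^2\le y\int_0^n|\partial_y\bv|^2\,dy$ gives
\[
\sum_\psi|\bv_\psi|^2|\lambda|^{j/2}\lesssim\int_{[0,n]^3}|\lambda|^{y/2}|\bv|^2\lesssim h^{-1}|\bv|_{1,M}^2 .
\]
Summing \eqref{oneterm} with the Cauchy--Schwarz inequality, we obtain
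\[
|b(\bv,q)|\lesssim h^{3/2}\big(\|\varphi'\|_0+n^{-1}\|\varphi\|_0\big)|\bv|_{1,M}.
\]
Let $\varphi$ range over the span of the interpolants of $\sin(\pi sx/n)$, $s=1,\dots,m$.
These are the first eigenvectors of the second difference operator, so $\|\varphi'\|_0\lesssim(m/n)\|\varphi\|_0$.
The bound on $\sigma_m$ follows if $\Gamma_D\ne\partial\Omega$.
Otherwise, we subtract from $q$ its mean $\bar q$. This does not change $b(\bv,q)$, and
$\|\bar q\|_0\lesssim(nh)^{-3/2}h^3n^{1/2}\|\varphi\|_0\lesssim n^{-1}\|q\|_0$.

Let now $k=2$. For a critical corner $a$, placed at the origin of its block $M_a$, take $q_a:=\zeta(x)\zeta(y)\zeta(z)$.
Each product of 1D integrals contains a factor $(\psi_i,\zeta)$ in which $\psi_i$ is a hat vanishing at zero.
The same argument therefore yields $|b(\bv,q_a)|\lesssim n^{-1}h_{M_a}^{3/2}|\bv|_{1,M_a}$.
The function $q=\sum_ac_aq_a$ takes the value $c_a$ at $a$, and each block has at most eight corners.
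Hence $\|q\|_0^2\gtrsim\sum_ah_{M_a}^3c_a^2$ and $|b(\bv,q)|\lesssim n^{-1}|\bv|_1\|q\|_0$.
The mean is again harmless, as $\|\bar q\|_0\lesssim n^{-3/2}\|q\|_0$.
\end{proof}

\section{Liouville properties on unbounded grids}\label{sec:liouville}

We now show that the modes above are the only obstruction.

\subsection{A classification result for a single cell}

A \emph{cell} is a product $C=I_1\times I_2\times I_3$, with the unit grid, where each $I_i$ is $\R$ or $[0,\infty)$.
A \emph{pressure} on $C$ is a tempered, possibly infinite, combination of product functions of weight at most $k-1$.
We study the pressures such that
\begin{equation}\label{cellcond}
(\psi,\nabla q)=0\quad\text{for all product functions $\psi$ of weight at most $k$ that vanish on }\partial C .
\end{equation}
Recall that $\kappa=0$ in the variables that range over $\R$.

\begin{prop}\label{prop:cell}
A pressure satisfying \eqref{cellcond} has the form
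\begin{equation}\label{form}
q=c+g_1(x)\kappa(y)\kappa(z)+\kappa(x)g_2(y)\kappa(z)+\kappa(x)\kappa(y)g_3(z),
\end{equation}
with $c\in\R$ and $g_i\in W_{k-1}$, where $g_i=0$ unless the other two variables range over half-lines.
The function $g_i$ is a multiple of $\kappa$ if $k=2$, or if $k\ge3$ and $g_i\in W_{k-2}$.
\end{prop}
\begin{proof}
We assign to the operators of Lemma~\ref{lem:proj} a weight and a cost:
\[
\omega(\Pi_r)=\omega(\Lambda_r):=\omega(r),\qquad \operatorname{cost}(\Pi_r):=\omega(r),\qquad\operatorname{cost}(\Lambda_r):=r+1 .
\]
Let $E_1,E_2,E_3$ be three such operators, acting in $x$, $y$, and $z$, respectively. We call $E_1E_2E_3q$ the \emph{component} $(E_1,E_2,E_3)$ of $q$.
Group the product functions in $q$ by their degrees and apply Lemma~\ref{lem:proj}(i)--(ii).
We find that $q$ is the sum of its components, and that a component vanishes unless
\begin{equation}\label{adm}
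\omega(E_1)+\omega(E_2)+\omega(E_3)\le k-1 .
\end{equation}
From now on, we only consider such triples.

Fix $E_2$, $E_3$, and a point $(y,z)$, and set $\varphi:=(E_2E_3q)(\cdot,y,z)$.
Let $\chi$ be a 1D basis function of degree $r$ that vanishes on $\partial I_1$.
Then $(\chi,\varphi')$ is the product of $\partial_xq$ with the tensor product of $\chi$ and the kernels of $E_2$ and $E_3$.
By Lemma~\ref{lem:proj}(iii), this tensor product is a series of product functions that vanish on $\partial C$ and have weight at most $\omega(r)+\operatorname{cost}(E_2)+\operatorname{cost}(E_3)$.
Its coefficients decay exponentially. Hence \eqref{cellcond} gives
\begin{equation}\label{key}
(\chi,\varphi')=0\qquad\text{if }\ \omega(r)+\operatorname{cost}(E_2)+\operatorname{cost}(E_3)\le k .
\end{equation}
We draw two rules from \eqref{key}. They also hold after permuting the variables.
\begin{enumerate}
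\item[(R1)] \emph{If $E_2$ and $E_3$ are of type $\Pi$ and $m:=k-1-\omega(E_2)-\omega(E_3)\ge1$, then $\varphi$ is constant.}

Indeed, $\varphi\in W_m$, and \eqref{key} holds for all bubbles of degree at most $m+1$. So we can test with $(x-i)(i+1-x)\varphi'$ on each interval $[i,i+1]$.

\item[(R2)] \emph{If $\operatorname{cost}(E_2)+\operatorname{cost}(E_3)\le k$ and all the components $(\Pi_r,E_2,E_3)$ vanish, then $\varphi=0$.}

This is clear if $I_1=\R$. Otherwise, $\varphi=\sum_rc_r\kappa_r$.
Testing with hat functions shows that
$\int_j^{j+1}\varphi=\sum_rc_r\lambda_r^j\int_0^1\kappa_r$ does not depend on $j\ge0$.
The numbers $1,\lambda_1,\lambda_2,\dots$ are distinct and the last integrals are nonzero, so all the $c_r$ vanish.
\end{enumerate}
We eliminate the components in four steps.

\emph{Step 1: components with two operators $\Pi_1$.}
By (R1), applying $\Pi_1$ to $q$ in two variables gives a function that does not depend on the third one.
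Therefore, the component $(\Pi_1,\Pi_1,\Pi_1)$ is a multiple of $1-\kappa$ in each variable, and so equals $c\,(1-\kappa(x))(1-\kappa(y))(1-\kappa(z))$.
We replace $q$ by $q-c$, which makes this component zero.
For $E_2=E_3=\Pi_1$, the constant $\varphi$ now satisfies $\Pi_1\varphi=0$, and hence is zero.

\emph{Step 2: the other components with at least two operators of type $\Pi$.}
Let $E_2$ and $E_3$ be of type $\Pi$.
If $E_1$ has index at least two, then (R1) applies by \eqref{adm}, and $E_1$ annihilates constants. So the component vanishes.
By symmetry and Step~1, all components with three operators of type $\Pi$ vanish.
Now (R2) gives $E_2E_3q=0$.

\emph{Step 3: components $(\Lambda_r,\Lambda_s,\Pi_t)$.}
By Step~2, (R2) applies to $E_2=\Lambda_s$ and $E_3=\Pi_t$ whenever $s+1+\omega(t)\le k$.
By \eqref{adm}, this can only fail if $s=1$ and $\omega(t)=k-1$.
In that case $k\ge3$, $t=k-1$, and $r=1$.

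\emph{Step 4: components $(\Lambda_r,\Lambda_s,\Lambda_t)$ with $r,s\ge2$.}
By Step~3, the components $(\Pi_j,\Lambda_s,\Lambda_t)$ vanish. Moreover,
\[
\operatorname{cost}(\Lambda_s)+\operatorname{cost}(\Lambda_t)\le\omega(s)+\omega(t)+3\le k-1-r+3\le k,
\]
so (R2) applies again.

Every remaining component contains $\Lambda_1$ twice. The third operator is some $\Lambda_r$ or, if $k\ge3$, $\Pi_{k-1}$.
This proves \eqref{form}, and the last claim for $k=2$.

Finally, let $k\ge3$ and $0\ne g_1\in W_{k-2}$.
Then $\Pi_{k-1}g_1=0$, and $g_1$ is a combination of $\kappa_1,\dots,\kappa_{k-2}$. This is the claim for $k=3$.
For $k\ge4$, (R2) applies to $E_2=E_3=\Lambda_1$, whose total cost is four.
Since $E_2E_3q=(g_1(x)+c'\kappa(x))\kappa(y)\kappa(z)$ for some $c'\in\R$, we get $g_1=-c'\kappa$.
\end{proof}

\subsection{The main Liouville result}

A \emph{model mesh} is a finite collection of cells $C$, each with a number $J_C>0$, in which some pairs of faces of different cells are identified.
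The identifications preserve the two face coordinates, up to their order.
Identified faces are free, and every other face is labelled as free or no-slip.
Critical edges and corners are defined as for blocks.

\begin{prop}\label{prop:model}
Let $q$ be a pressure on each cell of a model mesh, with equal traces on identified faces. Assume the following.
\begin{enumerate}
\item[(a)] Condition \eqref{cellcond} holds in each cell.
\item[(b)] Write any free face as $z=0$ in the one or two adjacent cells, with common face coordinates $x,y$ in either order. Then, summing over those cells,
\[
\sum_CJ_C\int_C\psi_1(x)\psi_2(y)\theta_0(z)\,\partial_yq=0
\]
for all basis functions $\psi_1\in W_k^0$ and $\psi_2\in W_1^0$.
\item[(c)] If $k\ge3$ and $y=z=0$ is a critical edge, then $\partial_xq$ is orthogonal to $B_k(x-i)B_2(y)B_2(z)$ for all intervals $[i,i+1]$ of the edge.
\item[(d)] At a critical corner, one partial derivative of $q$ is orthogonal to $B_2(x)B_2(y)B_2(z)$.
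\end{enumerate}
Then $q$ is constant in each cell.
\end{prop}
\begin{proof}
By (a), $q$ has the form \eqref{form} in each cell.
We first show that each $g_i$ is a multiple of $\kappa$.
We may assume that $k\ge3$, $i=1$, and $y=z=0$ is an edge of the cell.

Suppose that this edge lies in a free face, say $z=0$.
The trace of $q$ on that face is
\[
c+g_1(x)\kappa(y)+\kappa(x)\big(g_2(y)+g_3(0)\kappa(y)\big).
\]
If there is a second adjacent cell, letting $x=y\to\infty$ shows that the two constants $c$ coincide.
Setting $y=0$ then shows that the two functions $g_1$ differ by a multiple of $\kappa$.
In either case, (b) with $\psi_2=\theta_1$ becomes
\[
\Big(\sum_CJ_C\Big)(\theta_1,\kappa')(\theta_0,\kappa)\,(\psi_1,g_1)+c'(\psi_1,\kappa)=0,
\]
where $c'$ does not depend on $\psi_1$.
By \eqref{nonzero} and Lemma~\ref{lem:proj}(iv), $g_1$ is a multiple of $\kappa$.

Suppose instead that the edge is critical.
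As $k\ge3$, the bubble $B_k$ has zero mean, and so $(B_k(\cdot-i),\kappa')=0$.
Thus, (c) and \eqref{nonzero} give $(B_k'(\cdot-i),g_1)=0$ for all $i$.
In other words, the leading Legendre coefficient of $g_1$ vanishes on every interval, and $g_1\in W_{k-2}$.
By Proposition~\ref{prop:cell}, $g_1$ is a multiple of $\kappa$.

Hence $q=c+\alpha\,\kappa(x)\kappa(y)\kappa(z)$ in each cell, and it remains to consider octants.
If the octant has a free face, then $c$ and $\alpha$ are the same in the cells adjacent to it.
Condition (b) with $\psi_1=B_2$ and $\psi_2=\theta_1$ reads $\alpha(B_2,\kappa)(\theta_1,\kappa')(\theta_0,\kappa)=0$.
If it has no free face, then (d) reads $\alpha(B_2,\kappa')(B_2,\kappa)^2=0$.
In both cases, $\alpha=0$ by \eqref{nonzero}.
\end{proof}

\section{Stability properties of the serendipity pairs}\label{sec:stab}

Let $\V_h^+$ be the space spanned by $\V_h$ and the following \emph{extra bubbles}, each supported in one element:
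\begin{itemize}
\item for each critical corner, placed at the origin, the field $B_2(x)B_2(y)B_2(z)\bt$, where $\bt$ is the unit vector along one chosen edge at that corner;
\item if $k\ge3$, for each critical edge, written as $y=z=0$, the fields $B_k(x-i)B_2(y)B_2(z)\bt$, $0\le i<n$, where $\bt$ is the unit vector along that edge.
\end{itemize}
The edges of a block are straight, so $\bt$ is well defined.
We prove that $(\V_h^+,Q_h)$ is always stable for large $n$, and then deduce the results for $(\V_h,Q_h)$.

\subsection{Bounds for the pressure gradient}

Let $\B\subset\V_h^+$ consist of the extra bubbles and of the following fields:
\begin{itemize}
\item $\psi\mathbf e$, where $\psi$ is a product function of weight at most $k$ that vanishes on the boundary of its block, and $\mathbf e$ is a Cartesian unit vector;
\item $\psi_1(x)\psi_2(y)\theta_0(z)\bt$ on the one or two blocks adjacent to a free face $z=0$, with common face coordinates $x,y$ in either order.
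Here $\psi_1$ is a basis function of degree at most $k$, $\psi_2$ is a hat, and both vanish at $0$ and $n$.
The constant unit vector $\bt$ is the direction of $\partial_yF$ at a chosen point of the face in the support.
\end{itemize}
Each $\bv\in\B$ is supported in at most eight elements, whose largest size we denote by $h_\bv$.
Each element lies in a bounded number of supports. By \eqref{geom},
\begin{equation}\label{tests}
|\bv|_1^2\lesssim h_\bv,\qquad |\bv\cdot\bn|\lesssim1/n\quad\text{on }\Gamma_N .
\end{equation}
For $q\in S_{k-1}$ and $K\in\T$, define the oscillation and the residual
\[
a_K:=\max_Kq-\min_Kq,\qquad
\rho_K:=\max\big\{h_\bv^{-2}|(\bv,\nabla q)|\ \big|\ \bv\in\B,\ K\subset\supp\bv\big\},
\]
where the product and the gradient are those of $\Omega$.

\begin{prop}\label{prop:local}
There is an integer $R\ge2$, depending only on $k$ and $\gamma$, such that, for all $n\ge R$, $q\in S_{k-1}$, and $K\in\T$,
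\begin{equation}\label{local}
a_K\le R\max_{K'\in\PP_R(K)}\rho_{K'}+\frac12\max_{K'\in\PP_R(K)}a_{K'} .
\end{equation}
\end{prop}
\begin{proof}
Suppose not. For every $j\ge2$, there are then a block mesh with parameter $\gamma$, a number $n_j\ge j$, an element $K_j$, and a function $q_j$ that violate \eqref{local} with $R=j$.
We normalize $q_j$ so that it vanishes at a vertex of $K_j$ and $a_{K_j}=1$. Then
\begin{equation}\label{seq}
a_{K'}\le2,\qquad\rho_{K'}\le1/j\qquad\forall K'\in\PP_j(K_j).
\end{equation}
We pass to subsequences without relabelling.

After reflections, $K_j=\prod_m[i_m^j,i_m^j+1]$ with $i_m^j\le(n_j-1)/2$, and each sequence $i_m^j$ is constant or tends to infinity.
Define $\Sigma_j$ by declaring the coordinates of the first kind transversal.
There are at most $\gamma$ blocks containing $\Sigma_j$.
So we may assume that their number, their incidences in adapted coordinates, and the labels of their faces do not depend on $j$.
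Shift the tangential coordinates by $i_m^j$.
The coordinate cube of each of these blocks then exhausts a cell $C$, in which the tangential coordinates range over $\R$ and the transversal ones over $[0,\infty)$.
The cells inherit identifications and labels from the blocks, and $K_j$ is a fixed unit cube $K_*$.
By \eqref{star}, each patch around $K_*$ coincides with the corresponding patch around $K_j$ for $j$ large.

By \eqref{seq}, $|q_j|\le2(s+1)$ on $\PP_s(K_j)$ for $s\le j$.
A diagonal subsequence converges on every unit cube, in a finite dimensional space of polynomials.
The limit $q$ is a pressure on each cell and has equal traces on identified faces.
Its oscillation on $K_*$ is one.

By \eqref{geom}, the matrices $DF/h_{K_j}$ converge, locally uniformly in each cell, to a constant invertible matrix $A_C$.
Setting $J_C:=|\det A_C|$, we obtain a model mesh.
Fix one of the scalar functions $\psi$ used in the definition of $\B$, and let $\psi\bt_j$ be a corresponding field, with $\bt_j\to\bt$.
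A change of variables and \eqref{seq} give
\[
0=\lim_{j\to\infty}h_{K_j}^{-2}(\psi\bt_j,\nabla q_j)=\sum_CJ_C\int_C\psi\,(A_C^{-1}\bt)\cdot\nabla q .
\]
For the fields interior to a block, the three vectors $A_C^{-1}\mathbf e$ span $\R^3$. This gives condition (a) of Proposition~\ref{prop:model}.
For a free face, the adjacent parametrizations agree on the face. So $A_C\mathbf e_y$ is the same vector on both sides, and $A_C^{-1}\bt=\mathbf e_y/|A_C\mathbf e_y|$. This gives (b).
For an extra bubble, $A_C^{-1}\bt$ points along the corresponding coordinate axis, which gives (c) and (d).
Therefore $q$ is constant on $K_*$, a contradiction.
\end{proof}

Introduce the seminorms
\[
|q|_h^2:=\sum_{K\in\T}h_K^2|q|_{1,K}^2,\qquad |q|_\B^2:=\sum_{\bv\in\B}h_\bv^{-1}(\bv,\nabla q)^2 .
\]

\begin{cor}\label{cor:grad}
There is $n_1$, depending only on $k$ and $\gamma$, such that $|q|_h\lesssim|q|_\B$ for all $n\ge n_1$ and $q\in S_{k-1}$.
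\end{cor}
\begin{proof}
Iterating \eqref{local} $m$ times yields
\[
a_K\le2R\max_{K'\in\PP_{mR}(K)}\rho_{K'}+2^{-m}\max_{K'\in\PP_{mR}(K)}a_{K'} .
\]
Let $n\ge2mR+3$. We square, multiply by $h_K^3$, bound the maxima by sums, and add over $K$.
The relation $K'\in\PP_{mR}(K)$ is symmetric. Thus, Lemma~\ref{lem:patch} gives a constant $c$, depending only on $\gamma$, such that
\[
\sum_Kh_K^3a_K^2\le c\,(2mR+1)^3\Big(R^2\sum_Kh_K^3\rho_K^2+4^{-m}\sum_Kh_K^3a_K^2\Big).
\]
Fix $m$ with $c\,(2mR+1)^34^{-m}\le1/2$ and absorb the last term.
It remains to note that $h_K^3a_K^2\approx h_K^2|q|_{1,K}^2$ and $\sum_Kh_K^3\rho_K^2\lesssim|q|_\B^2$.
\end{proof}

\subsection{The inf-sup condition}

\begin{thm}\label{thm:stab}
For every $k\ge2$, there are $n_0$ and $\beta>0$, depending only on $k$, $\gamma$, and $\beta_0$, such that, for all $n\ge n_0$,
\begin{equation}\label{infsup}
\sup_{\bv\in\V_h^+}\frac{b(\bv,q)}{|\bv|_1}\ge\beta\|q\|_0\qquad\forall q\in Q_h .
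\end{equation}
\end{thm}
\begin{proof}
Denote the supremum by $\mathcal S$. We use twice the identity
\begin{equation}\label{ibp}
b(\bv,q)=(\bv,\nabla q)-\int_{\Gamma_N}q\,\bv\cdot\bn .
\end{equation}
Let $c_\bv:=h_\bv^{-1}(\bv,\nabla q)$ and $\bw:=\sum_{\bv\in\B}c_\bv\bv$.
Then $(\bw,\nabla q)=\sum_\bv h_\bv c_\bv^2=|q|_\B^2$.
By \eqref{tests} and an inverse estimate, $|\bw|_1\lesssim|q|_\B$ and
\[
\Big|\int_{\Gamma_N}q\,\bw\cdot\bn\Big|\lesssim n^{-1}\sum_{\bv\in\B}|c_\bv|h_\bv^{1/2}\|q\|_{0,\supp\bv}\lesssim n^{-1}|q|_\B\|q\|_0 .
\]
Inserting $\bw$ in \eqref{ibp} and using Corollary~\ref{cor:grad}, we obtain, for $n\ge n_1$,
\begin{equation}\label{weak}
|q|_h\lesssim|q|_\B\lesssim\mathcal S+n^{-1}\|q\|_0 .
\end{equation}

Next, we argue as in \cite{Ve}.
By \eqref{cont}, there is $\bu\in\V$ with $|\bu|_1=1$ and $b(\bu,q)\ge\beta_0\|q\|_0$.
Let $\bu_I\in[S_1]^3\cap\V$ be its Cl\'ement interpolant \cite{Cl,Be}, which satisfies
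\[
|\bu_I|_1^2+\sum_K\big(h_K^{-2}\|\bu-\bu_I\|_{0,K}^2+h_K^{-1}\|\bu-\bu_I\|_{0,\partial K}^2\big)\lesssim1 .
\]
The multiplicative trace inequality in each block gives
\[
\sum_Mh_M\|q\|_{0,\partial M}^2\lesssim\sum_Mh_M\big(H_M^{-1}\|q\|_{0,M}^2+\|q\|_{0,M}|q|_{1,M}\big)\le n^{-1}\|q\|_0^2+\|q\|_0|q|_h .
\]
Applying \eqref{ibp} to $\bu-\bu_I$, we deduce
\[
\beta_0\|q\|_0\le b(\bu_I,q)+b(\bu-\bu_I,q)\lesssim\mathcal S+|q|_h+n^{-1/2}\|q\|_0+\|q\|_0^{1/2}|q|_h^{1/2}.
\]
Young's inequality and \eqref{weak} lead to $\|q\|_0\lesssim\mathcal S+n^{-1/2}\|q\|_0$.
For $n_0$ large enough, the last term is absorbed.
\end{proof}

We can now characterize the stability of the unmodified pairs.

\begin{cor}\label{cor:main}
Assume that $\M$ has no critical corner if $k=2$, and no critical edge if $k\ge3$.
Then the inf-sup constant of $(\V_h,Q_h)$ is at least $\beta$ for all $n\ge n_0$.
If this assumption fails, then the inf-sup constant is $\lesssim1/n$.
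\end{cor}
\begin{proof}
The edges at a critical corner are critical.
Under the assumption, there are therefore no extra bubbles, and Theorem~\ref{thm:stab} applies with $\V_h^+=\V_h$.
The second claim follows from Theorem~\ref{thm:instab}.
\end{proof}

For example, take a cube with no-slip walls.
If it is meshed as a single block, then all the pairs are unstable.
If it is first split into a smaller concentric cube and six frusta, then all the pairs are stable for large $n$.

Lastly, we count the unstable modes and the extra velocities needed to remove them.

\begin{cor}\label{cor:count}
Let $n\ge n_0$.
\begin{enumerate}
\item[(i)] If $k=2$, then $\sigma_{N_c+1}\ge\beta$. Adding fewer than $N_c$ fields of $\V$ to $\V_h$ leaves an inf-sup constant $\lesssim1/n$.
\item[(ii)] If $k=2$ and $\M$ is a single box with no-slip walls, then $\sigma_1=\dots=\sigma_8=0$ and $\sigma_9\ge\beta$.
\item[(iii)] If $k\ge3$ and there is a critical edge, then adding $N\le n-2$ fields of $\V$ to $\V_h$ leaves an inf-sup constant $\lesssim(N+1)/n$.
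\end{enumerate}
\end{cor}
\begin{proof}
Write an enlarged velocity space as $\V_h\oplus\mathbf W$, where $\dim\mathbf W\le N$ and the sum is orthogonal for the product associated with $|\cdot|_1$.
Every subspace of $Q_h$ of dimension $N+1$ contains some $q\ne0$ with $b(\bw,q)=0$ for all $\bw\in\mathbf W$.
For this $q$, the suprema of $b(\bv,q)/|\bv|_1$ over $\V_h\oplus\mathbf W$ and over $\V_h$ coincide.
So the inf-sup constant of the enlarged pair is at most $\sigma_{N+1}$.
Claims (i) and (iii) now follow from Theorems~\ref{thm:stab} and~\ref{thm:instab}.
Claim (ii) follows from (i) and Lemma~\ref{lem:exact}.
\end{proof}

\begin{remark}
By the theory of mixed methods \cite{BBF}, Theorem~\ref{thm:stab} implies that the Galerkin approximation $(\bu_h,p_h)\in\V_h^+\times Q_h$ of a Stokes solution $(\bu,p)$ is quasi-optimal.
In block coordinates, $S_k$ contains the polynomials of total degree $k$ on each element.
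For a fixed $\M$, $\bu\in[H^{k+1}(\Omega)]^3$, and $p\in H^k(\Omega)$, interpolation thus gives the optimal rate $|\bu-\bu_h|_1+\|p-p_h\|_0=O(n^{-k})$.
\end{remark}

\begin{remark}
The numbers $n_0$ and $\beta$ do not depend on the number or the sizes of the blocks.
Hence Theorem~\ref{thm:stab} covers any shape-regular family of unstructured or graded hexahedral meshes after a fixed number of uniform refinements.
However, $n_0$ and $\beta$ come from a compactness argument and are not explicit.
We make no claim about their dependence on $k$, or about stability for $n<n_0$.
\end{remark}

\end{document}
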